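\documentclass[aps,pre,twocolumn,10pt]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\sech}{\mathrm{sech}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\tW}{\tilde{\mathbf{W}}}
\newcommand{\tR}{\tilde{\mathbf{R}}}
\newcommand{\lam}{\langle\lambda\rangle}

\begin{document}

\title{Stability of bright solitons in left-handed metamaterials over exponentially long times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Working directly with Maxwell's equations, we study bright solitons of small amplitude
$\varepsilon$ in a left-handed metamaterial with electric and magnetic Kerr nonlinearity.
We construct solitons that satisfy these equations up to an error $\cO(e^{-c/\varepsilon})$,
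and prove that their linear instabilities, if any, have exponentially small growth rates.
We then prove that every exact solution starting exponentially close to such a soliton follows it
for an exponentially long time. The results hold at every carrier frequency for which the
nonlinear Schr\"odinger equation predicts a bright soliton.
\end{abstract}

\maketitle

Arrays of thin wires and split-ring resonators (SRRs) possess a frequency band in which the
permittivity $\epsilon$ and the permeability $\mu$ are both negative \cite{exp}. When such a
left-handed (LH) metamaterial is embedded in a Kerr dielectric, both $\epsilon$ and $\mu$ become
intensity dependent \cite{zharov}. This nonlinearity can balance the strong dispersion of the LH
band, which makes these media natural hosts for electromagnetic solitons.

Such solitons are usually described by reduced models: coupled nonlinear Schr\"odinger (NLS)
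equations \cite{lt}, higher-order NLS (HNLS) equations \cite{hnls} and, in the band gaps,
short-pulse equations \cite{spe}. Tsitsas {\it et al.} \cite{source} obtained a single NLS and a
single HNLS equation for both fields, and identified the regimes of bright and dark solitons.
Their solitons solve Maxwell's equations formally, through third order in a small parameter
$\varepsilon$. They left open the stability and dynamics of these pulses in Maxwell's equations.
Rigorous error estimates for envelope approximations \cite{validity} cover the NLS time scale
$t\sim\varepsilon^{-2}$. For scalar wave equations, Groves and Schneider \cite{gs} constructed
pulses with exponentially small tails on exponentially long domains (see also \cite{dps}), without
treating their stability. Stable pulses are known for a Maxwell model with gain and loss \cite{su}.

In a lossless LH medium, a moving soliton is always phase matched with linear waves, as it is in a
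fiber with third-order dispersion \cite{cherenkov}. The usual Lyapunov functional therefore has
infinitely many directions of each sign, and does not control perturbations. Within HNLS models,
the resulting spectral problem has been studied for embedded solitons \cite{py} and, numerically,
for radiating ones \cite{oguz}. Maxwell's equations bring further dispersion branches, four-wave
resonances between them, and a quasilinear nonlinearity.

In this work, we address the problem left open in Ref.~\cite{source} for bright solitons of small
amplitude. We replace the third-order error by an exponentially small one, and prove linear and
nonlinear stability in the full Maxwell system over exponentially long times. The main step is a
resolvent estimate, in which distinct resonances are decoupled with exponential accuracy. We show
that, for the LH dispersion relation, each resonance falls under one of three classical
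stability mechanisms. Thus, no non-resonance condition on the carrier is needed.

We adopt the medium of Ref.~\cite{source}. In units where $\epsilon_0=\mu_0=1$, it has
$\epsilon=\epsilon_L+\alpha|E|^2$ and $\mu=\mu_L+\beta|H|^2$, with instantaneous Kerr terms and
\begin{equation}
\epsilon_L=1-\frac{\omega_p^2}{\omega^2},\qquad
\mu_L=1-\frac{F\omega^2}{\omega^2-\omega_r^2}.
\end{equation}
Here $\omega_p$ and $\omega_r$ are the plasma and SRR frequencies, $0<F<1$ is the filling factor,
and $\alpha,\beta$ are real. We set $\mu_\infty=1-F$ and $\omega_M=\omega_r/\sqrt{\mu_\infty}$,
and assume that
\begin{equation}
\omega_p+\omega_r\ge 2\omega_M. \label{hyp}
\end{equation}
The values used in Ref.~\cite{source},
$(\omega_p,\omega_r,\omega_M)=2\pi\times(10,1.45,1.87)$ GHz, amply satisfy this condition.
The LH band is then $\omega_r<\omega<\omega_M$.

For propagation along $z$, we write $E=E_x+iE_y$ and $H=H_y-iH_x$. The complex equations below
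then describe all transverse polarizations exactly, and the solitons are circularly polarized. Let
$d=E+\alpha|E|^2E$ and $b=\mu_\infty H+\beta|H|^2H$. With $A$ the vector potential and $M$ the
resonant magnetization, Maxwell's equations and the material laws read
\begin{align}
&\partial_tA=-E,\quad \partial_td=\omega_p^2A-\partial_zH,\quad b=\partial_zA-M,\nonumber\\
&\partial_tM=J,\quad \partial_tJ=\omega_r^2(FH-M). \label{max}
\end{align}
The current in the wires is $-\omega_p^2A$. This excludes only a frozen-in static magnetic flux,
which is absent if the medium was initially at rest. For the state $X=(A,d,M,J)$, let $\|X\|_s$ be
the sum of the $H^{s+1}$ norm of $A$ and the $H^s$ norms of $d,M,J$. For other functions,
$\|\cdot\|_s$ is the $H^s$ norm. We write $\|\cdot\|=\|\cdot\|_0$.

Fix a carrier $\omega_0$ in the LH band, with wavenumber $k_0<0$, group velocity $v=1/k_0'>0$ and
impedance $Z_L=\sqrt{\mu_L/\epsilon_L}$. The NLS coefficient of Ref.~\cite{source} is
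$\gamma=(\omega_0^2\mu_L/2k_0)(\alpha+\beta Z_L^{-4})$. We assume only the bright-soliton
condition $\gamma k_0''<0$. We will prove that there are constants $c,C>0$ such that the
following holds for all sufficiently small $\varepsilon>0$.

(i) There is a finite-energy pulse $X_s=e^{i(k_0z-\Omega t)}X_\varepsilon(z-vt)$, with
$\Omega=\omega_0+k_0''v^3\varepsilon^2/2$, which satisfies Eqs.~(\ref{max}) up to a residual of
$\|\cdot\|_2$ norm at most $Ce^{-c/\varepsilon}$. Up to $\cO(\varepsilon^2)$ terms,
$H_s=E_s/Z_L$ and
\begin{equation}
E_s=\varepsilon v\sqrt{-k_0''/\gamma}\;\sech[\varepsilon(z-vt)]\,e^{i(k_0z-\Omega t)}. \label{lead}
\end{equation}

(ii) In the frame of the pulse, the linearization of Eqs.~(\ref{max}) about $X_s$ has no spectrum
with growth rate $e^{-c/\varepsilon}$ or larger. Every finite-energy solution $X_1$ of the
linearized equations obeys
\begin{equation}
\|X_1(t)\|\le C(1+\varepsilon^2t)^2\|X_1(0)\|,\quad 0\le t\le e^{c/\varepsilon}. \label{lin}
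\end{equation}

(iii) Let $\|X(0)-X_s(0)\|_2\le\delta$, where $\delta\ge e^{-c/\varepsilon}$. Then the exact
solution of Eqs.~(\ref{max}) exists, remains in $H^2$, and satisfies
\begin{equation}
\|X(t)-X_s(t)\|_1\le C(1+\varepsilon^2t)^2\delta \label{nonlin}
\end{equation}
for all $t\ge0$ with $1+\varepsilon^2t\le c(\varepsilon/\delta)^{1/7}$.

Below, $\lesssim$ means ``at most a constant times,'' with a constant that depends only on the
medium and on $\omega_0$. Functions of the wavenumber act as Fourier multipliers, hats denote
Fourier transforms, and $\lam=1+|\lambda|$. The constant $c$ will be decreased finitely many times.

First, we pass to normal modes. Equations (\ref{max}) are Hamiltonian, with canonical pairs
$(d,A)$ and $(M,J/F\omega_r^2)$. The quadratic part of the energy density,
\[
\frac12\Big[|d|^2+\frac{|b|^2}{\mu_\infty}+\omega_p^2|A|^2
+\frac{|J|^2+\omega_r^2|M|^2}{F\omega_r^2}\Big],
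\]
has an integral equivalent to $\|X\|^2$. The dispersion relation is
\begin{equation}
(\omega^2-\omega_r^2)k^2=\mu_\infty(\omega^2-\omega_p^2)(\omega^2-\omega_M^2). \label{disp}
\end{equation}
It has four simple roots, $\omega_{1,2}=\pm\omega_{\rm LH}(k)$ and
$\omega_{3,4}=\pm\omega_{\rm RH}(k)$. The LH root is even in $k$ and decreases from $\omega_M$ to
$\omega_r$ as $|k|$ grows, with slope tending to zero. The right-handed (RH) root satisfies
$\omega_{\rm RH}\ge\omega_p$ and $\omega_{\rm RH}=v_\infty|k|+\cO(1)$, where
$v_\infty=\mu_\infty^{-1/2}$. The fields of mode $j$ obey $kE_j=\omega\mu_LH_j$ and
$kH_j=\omega\epsilon_LE_j$. We choose them real and smooth in $k$, with
\begin{equation}
(\omega\epsilon_L)'E_j^2+(\omega\mu_L)'H_j^2=1. \label{norm}
\end{equation}
The modes are then orthonormal for the quadratic energy. Let $\psi\in\mathbb{C}^4$ collect the
amplitudes of $X$ in this basis, so that $\|\psi\|_s$ is equivalent to $\|X\|_s$. Then
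$(d,b)^{\rm T}=\bR\psi$, where the bounded real $2\times4$ matrix $\bR(k)$ has columns
$\bR_j=(E_j,\mu_\infty H_j)^{\rm T}$. Hamilton's equations become
\begin{equation}
i\partial_t\psi=\bW[\psi+\bR^{\rm T}n(\bR\psi)],\quad \bW={\rm diag}(\omega_j). \label{modes}
\end{equation}
Here $n(d,b)=(E-d,H-b/\mu_\infty)^{\rm T}$ is the gradient of the nonquadratic part of the energy
density. It is real analytic near zero, and commutes with phase rotations and with complex
conjugation. Its leading term is $n_3=-(\alpha|d|^2d,\beta\mu_\infty^{-4}|b|^2b)^{\rm T}$, and the
remainder is of fifth order.

Put $\kappa=k-k_0$ and $m_j^0(\kappa)=\omega_j(k_0+\kappa)-\omega_0-v\kappa$. Thus
$m_1^0=a\kappa^2+\cO(\kappa^3)$, with $a=-k_0''v^3/2\ne0$. We need four properties of the linear
waves.

(P1) The columns $\bR_1,\bR_2$ are $\cO(1/|k|)$ at infinity. Indeed, on the LH branches
$|\mu_L|$ grows like $k^2$ and $(\omega\mu_L)'$ like $\mu_L^2$. Equation (\ref{norm}) then bounds
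$\mu_LH_j$, and $E_j=\omega\mu_LH_j/k$.

(P2) One has $v<v_\infty$. Differentiating $k^2=\omega^2\epsilon_L\mu_L$ and using
Eq.~(\ref{norm}) gives $v=2E_1H_1$ at $k_0$. The claim follows from $(\omega\epsilon_L)'>1$ and
$(\omega\mu_L)'>\mu_\infty$. In particular, every $|m_j^0|$ grows linearly at infinity.

(P3) For $j=3,4$, the ratio $m_j^0/\omega_j$ lies between two positive constants. By
Eq.~(\ref{disp}), the product of the four $m_j^0$ is a quartic polynomial in $\kappa$. Both
$m_1^0$ and $m_2^0$ run from $+\infty$ to $-\infty$, and $m_1^0$ also has a double zero at the
origin. This accounts for all four roots, so $m_3^0$ and $m_4^0$ never vanish. The ratio is
positive at $\kappa=0$, and its limits at infinity are $1\pm v/v_\infty>0$.

(P4) If $\kappa_*\neq0$ is a critical point of $m_1^0$, then
$m_1^0(\kappa_*)+m_1^0(-\kappa_*)\ne0$. To see this, let $w=\omega^2-\omega_r^2$,
$w_p=\omega_p^2-\omega_r^2$ and $w_M=\omega_M^2-\omega_r^2$. In the LH band, $0<w<w_M<w_p$ and
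\[
k'^2=\mu_\infty\frac{(w+\omega_r^2)(w_pw_M-w^2)^2}{w^3(w_p-w)(w_M-w)}.
\]
With $s_1=\frac12\ln(w_p/w)$ and $s_2=\frac12\ln(w_M/w)$, the second derivative of $\ln k'^2$
with respect to $\ln w$ is
\[
\frac{w\omega_r^2}{(w+\omega_r^2)^2}+\frac14\Big[\frac1{\sinh^2s_1}+\frac1{\sinh^2s_2}
-\frac8{\sinh^2(s_1+s_2)}\Big].
\]
The bracket is positive, because $\sinh^{-2}$ is convex and $\sinh2s>2\sinh s$. Hence $\ln k'^2$
is strictly convex in $\ln w$, and it diverges at both band edges. So $m_1^0$ has exactly two
critical points, $0$ and $\kappa_*$. It increases between them and decreases elsewhere. Therefore
$m_1^0(\kappa_*)$ and $m_1^0(-\kappa_*)$ both have the sign of $\kappa_*$, which proves (P4).

Next, we construct the soliton. Write $\psi=e^{i(k_0z-\Omega t)}u(x,t)$, with $x=z-vt$ and
$\Omega=\omega_0-a\varepsilon^2$, and regard all symbols as functions of $\kappa$. Then
\begin{equation}
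i\partial_tu=G(u)\equiv\bmm u+\bW\bR^{\rm T}n(\bR u), \label{frame}
\end{equation}
where $\bmm={\rm diag}(m_j)$ and $m_j=m_j^0+a\varepsilon^2$. Fix a small $\kappa_0>0$ such that,
for $|\kappa|\le2\kappa_0$, the symbols $m_2,m_3,m_4$ stay away from zero and
$m_1=a(\varepsilon^2+\kappa^2)[1+\cO(\kappa_0)]$. Let $P$ be the projection on
$|\kappa|\le\kappa_0$. Using a Fourier truncation, as in exponential averaging \cite{ms}, we solve
$PG(u_s)=0$ with $u_s=Pu_s$.

Set $\bR u_s=\varepsilon Y(\xi)$, with $\xi=\varepsilon x$ and $K=\kappa/\varepsilon$. The
problem becomes
\begin{equation}
Y+T_\varepsilon\,\varepsilon^{-3}n(\varepsilon Y)=0,\quad
T_\varepsilon=\varepsilon^2P\sum_j\frac{\omega_j}{m_j}\bR_j\bR_j^{\rm T}. \label{fix}
\end{equation}
We use the Banach algebra of functions for which $\hat Y$ is real and
$\langle K\rangle e^{|K|}\hat Y\in L^2$. Uniformly in $K$,
\[
T_\varepsilon=T_0+\cO(\varepsilon),\qquad
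T_0=\frac{\omega_0\bR_1(0)\bR_1(0)^{\rm T}}{a(1+K^2)} .
\]
Hence Eq.~(\ref{fix}) is an $\cO(\varepsilon)$ perturbation, in $C^1$ on bounded sets, of
$Y+T_0n_3(Y)=0$. The solutions of the latter are $Y=\bR_1(0)\phi$, where
\[
a(\phi-\phi'')=\Gamma|\phi|^2\phi,\quad
\Gamma=\omega_0(\alpha E_1^4+\beta H_1^4)=v\gamma E_1^2,
\]
with $E_1,H_1$ evaluated at the carrier. Since $a\Gamma>0$, one solution is
$\phi_0=\sqrt{2a/\Gamma}\,\sech\,\xi$. It lies in our space because $\hat\phi_0$ decays like
$e^{-\pi|K|/2}$.

The linearization at $\phi_0$ is the identity plus a compact operator: after conjugation by the
weight, the integral kernels are bounded by a multiple of $(1+K^2)^{-1}e^{-|K\pm K'|/4}$. The only
decaying null solutions of the linearized NLS equation are combinations of $i\phi_0$ and
$\phi_0'$. Their Fourier transforms are imaginary, so they are excluded, and the linearization is
invertible. Newton's iteration with this fixed linearization converges, gaining a factor
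$\cO(\varepsilon)$ at each step. We recover $u_s=-P\bmm^{-1}\bW\bR^{\rm T}n(\varepsilon Y)$, and
find
\begin{equation}
u_s=\varepsilon[(\phi_0,0,0,0)^{\rm T}+\cO(\varepsilon)], \label{us}
\end{equation}
with the error measured in the same weighted norm. This gives Eq.~(\ref{lead}). The residual is
$G(u_s)=(1-P)\bW\bR^{\rm T}n(\varepsilon Y)$, so the exponential weight yields
\begin{equation}
\|G(u_s)\|_2\lesssim\varepsilon^{5/2}e^{-\kappa_0/\varepsilon}. \label{res}
\end{equation}
This proves (i). Note that Eq.~(\ref{fix}) retains the full dispersion and nonlinearity. The pulse
thus contains third-order dispersion, self-steepening and all higher effects.

We now linearize Eq.~(\ref{frame}) about $u_s$, and treat the perturbation and its complex
conjugate as a vector $r\in\mathbb{C}^8$. For $j\le4$, define $\tilde\omega_j=\omega_j$,
$\tilde m_j=m_j$, $\tilde\omega_{j+4}(\kappa)=-\omega_j(-\kappa)$ and
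$\tilde m_{j+4}(\kappa)=-m_j(-\kappa)$. Thus $\tilde m_j=\tilde\omega_j-v\kappa\mp\Omega$. Let
$\tW$ and $\tilde\bmm$ be the corresponding diagonal matrices, and
$\tR={\rm diag}[\bR(\kappa),\bR(-\kappa)]$. Then $i\partial_tr=\cM r$, where
\begin{equation}
\cM=\tilde\bmm+\tW\cU\equiv\tW\cL,\qquad \cU=\tR^{\rm T}\cV\tR .
\end{equation}
The Hermitian matrix $\cV(x)$ represents $n'(\bR u_s)$, so $\cL$ is symmetric. Since $\cV$ is a
power series in $\bR u_s$ and its conjugate, starting at second order,
\begin{equation}
\int e^{|\kappa|/\varepsilon}|\hat\cV|\,d\kappa\lesssim\varepsilon^2,\qquad
\sup|\hat\cV|\lesssim\|u_s\|^2\lesssim\varepsilon. \label{V}
\end{equation}

The term $\tW\cU$ has norm $\cO(\varepsilon^2)$ from $H^1$ to $L^2$. By (P2),
$i-\cM:H^1\to L^2$ is therefore invertible, and the graph norm of $\cM$ is uniformly equivalent
to the $H^1$ norm. Also, $\cM=\tW(1+\cU)-v\kappa\mp\Omega$. The first term conserves the energy
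$\langle(1+\cU)r,r\rangle$, and the commutator of the remaining terms with $\cU$ is
$\cO(\varepsilon^2)$ on $L^2$. By the Lumer--Phillips theorem, $\cM$ generates a semigroup with
\begin{equation}
\|e^{-it\cM}\|\le2e^{C_0\varepsilon^2t}. \label{crude}
\end{equation}
This bound is useful only on the NLS time scale. To go further, we will show that, for
$\zeta=\lambda+i\eta$ with $\lambda$ real and $e^{-c/\varepsilon}\le\eta\le2C_0\varepsilon^2$,
\begin{equation}
\|r\|\lesssim\varepsilon^2\eta^{-2}\|f\|,\qquad f=(\zeta-\cM)r,\quad r\in H^1. \label{key}
\end{equation}

We begin by sorting the resonances. Given a small $\theta>0$, call a pair $(j,\kappa)$
{\it regular} if $|\lambda-\tilde m_j(\kappa)|\ge\theta(\lam+|\kappa|)$. With $q=\cU r$, the
equation for $r$ is
\begin{equation}
(\zeta-\tilde m_j)\hat r_j=\tilde\omega_j\hat q_j+\hat f_j. \label{comp}
\end{equation}
Since $\omega_r\le|\tilde\omega_j|\lesssim\langle\kappa\rangle$, regular pairs satisfy
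\begin{equation}
|\hat r_j|\lesssim|\hat q_j|+\frac{|\hat f_j|}{\lam},\qquad
\frac{\lam|\hat r_j|}{|\tilde\omega_j|}\lesssim|\hat q_j|+|\hat f_j|. \label{reg}
\end{equation}
We claim that $\theta$ can be fixed so that, for every $\lambda$ and all small $\varepsilon$, the
$\kappa$ axis splits into boundedly many sets $I$ with the following properties. Each $I$ is a
union of boundedly many intervals. Each finite endpoint $\kappa_1$ has $|\kappa_1|\lesssim\lam$,
and all pairs with $|\kappa-\kappa_1|\le\theta\lam$ are regular. Finally, each $I$ is of one of
three types.

(A) For all irregular pairs with $\kappa\in I$, the ratio $\tilde\omega_j/\lam$ has the same
sign, and its modulus lies in $[\theta,1/\theta]$.

(B) $I$ is an interval of length $\lesssim\lam$. Each branch is either regular throughout $I$, or
has $|\tilde m_j'|\ge\theta$ and $|\tilde\omega_j|\le1/\theta$ throughout $I$.

(C) $I=[-\kappa_0,\kappa_0]$ and $|\lambda|\le1$. All branches other than the carrier branches
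$j=1,5$ are regular on $I$.

For large $|\lambda|$, take $I=\{|\lambda+v\kappa|\le|\lambda|/8\}$ and its complement. The LH
branches are regular where $|\lambda+v\kappa|\ge|\lambda|/16$. By (P2), the RH branches are
regular where $|\lambda+v\kappa|\le|\lambda|/4$. This gives the condition at the endpoints. The
LH slopes $\tilde m_j'$ tend to $-v$ at infinity, so $I$ is of type (B). On an RH branch,
$|\tilde\omega_j|=v_\infty|\kappa|+\cO(1)$ with $v_\infty>v$. An irregular pair must then have
$\tilde\omega_j/\lambda$ between two positive constants, so the complement is of type (A).

For bounded $\lambda$, fix a value $\lambda_*$ and first set $\varepsilon=0$. The equations
$\tilde m_j(\kappa)=\lambda_*$ have finitely many solutions $\kappa$. Each involves at most one
branch with $j\le4$ and one with $j\ge5$. Surround these solutions by small disjoint intervals.
The rest of the axis contains no irregular pairs, and is of type (A). An interval is of type (B)
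if the branches involved have nonzero slopes. It is of type (A) if their $\tilde\omega_j$ have one
sign. In the remaining case, two branches $j$ and $l+4$ have frequencies $\tilde\omega$ of
opposite signs, and one of them has zero slope. They meet where
\begin{equation}
\omega_j(k_0+\kappa)+\omega_l(k_0-\kappa)=2\omega_0, \label{fwm}
\end{equation}
and both terms on the left are positive. Condition (\ref{hyp}) forces $j=l=1$, and then (P4)
forces $\kappa=0$ and $\lambda_*=0$. For this solution we use the interval of type (C). The same
partition serves for $\lambda$ near $\lambda_*$ and small $\varepsilon$, so the claim follows by
compactness.

The sets $I$ decouple with exponential accuracy. Let $\kappa_1$ be an endpoint, and put
$\varpi(\kappa)=e^{-|\kappa-\kappa_1|/2\varepsilon}$. Since
$\varpi(\kappa)/\varpi(\kappa')\le e^{|\kappa-\kappa'|/2\varepsilon}$, Eq.~(\ref{V}) gives
$\|\varpi\hat q\|\lesssim\varepsilon^2\|\varpi\hat r\|$. We use Eq.~(\ref{reg}) for
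$|\kappa-\kappa_1|\le\theta\lam$, and the smallness of $\varpi$ elsewhere, to obtain
\[
\|\varpi\hat r\|\lesssim\lam^{-1}\|f\|+e^{-\theta\lam/2\varepsilon}\|r\|.
\]
The commutator of $\cU$ with the step function at $\kappa_1$ couples only $\kappa$ and $\kappa'$
on opposite sides of $\kappa_1$. For these,
$1\le e^{|\kappa-\kappa'|/2\varepsilon}\varpi(\kappa')$ and
$|\tW(\kappa)|\lesssim\lam\langle\kappa-\kappa'\rangle$. By Eq.~(\ref{V}), $\tW$ times this
commutator, applied to $r$, has norm $\lesssim\varepsilon^2\lam\|\varpi\hat r\|$. If $\chi_I$ is
the indicator function of $I$, then $(\zeta-\cM)\chi_Ir=\chi_If+\tW[\chi_I,\cU]r$, and so
\begin{equation}
\|(\zeta-\cM)\chi_Ir\|\lesssim\|f\|+e^{-\theta/2\varepsilon}\|r\|.
\end{equation}
For $c<\theta/4$, the last term can be absorbed when we sum over $I$. It therefore suffices to
prove Eq.~(\ref{key}) when $\hat r$ is supported in a single set $I$. Since
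$\eta\lesssim\varepsilon^2$, the bound $\|r\|\lesssim\|f\|/\eta$ is enough.

In case (A), the resonant waves have the same Krein signature \cite{kp}. The symmetry of $\cL$
gives
\begin{equation}
\eta\langle\tW^{-1}r,r\rangle={\rm Im}\langle\tW^{-1}f,r\rangle. \label{krein}
\end{equation}
Multiply this by $\lam$. By Eq.~(\ref{reg}), the regular pairs contribute
$\cO(\varepsilon^4\|r\|^2+\|f\|^2)$ both to $\|r\|^2$ and to $\lam\langle\tW^{-1}r,r\rangle$. The
irregular pairs contribute to the latter with one sign and with weight at least $\theta$. The
right side is $\lesssim\|f\|(\|r\|+\|f\|)$. Hence $\eta\|r\|^2\lesssim\|f\|\|r\|+\|f\|^2$, and
$\|r\|\lesssim\|f\|/\eta$.

In case (B), the resonant waves leave the soliton before they can be amplified. We use a simple
form of Kato smoothing \cite{kato}. On $I$, the function $\tilde\omega_j/(\zeta-\tilde m_j)$ is
the sum of a bounded function and of its restriction to $|\lambda-\tilde m_j|\le1$ on the
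monotone branches. This restriction has $L^1$ norm $\lesssim\ln(1/\eta)$ and $L^2$ norm
$\lesssim\eta^{-1/2}$. The $L^2(I)$ norm of $(\zeta-\tilde m_j)^{-1}$ is also
$\lesssim\eta^{-1/2}$. By Eq.~(\ref{V}),
$\|\hat q\|_{L^1}\lesssim\varepsilon^2\|\hat r\|_{L^1}$ and
$\sup|\hat q|\lesssim\varepsilon\|\hat r\|_{L^1}$. Equation (\ref{comp}) now gives
\begin{align*}
\|\hat r\|_{L^1}&\lesssim[\varepsilon^2+\varepsilon\ln(1/\eta)]\|\hat r\|_{L^1}+\eta^{-1/2}\|f\|,\\
\|r\|&\lesssim\varepsilon^2\|r\|+\varepsilon\eta^{-1/2}\|\hat r\|_{L^1}+\eta^{-1}\|f\|.
\end{align*}
Since $\varepsilon\ln(1/\eta)\le c$, a small $c$ again yields $\|r\|\lesssim\|f\|/\eta$.

In case (C), let $r_\perp$ denote the components with $j\ne1,5$. By Eq.~(\ref{reg}),
\begin{equation}
\|r_\perp\|\lesssim\varepsilon^2\|r\|+\|f\|. \label{perp}
\end{equation}
On $I$, the symbols $\tilde m_1$ and $\tilde m_5$ have opposite, constant signs. If
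$|\lambda|\ge\Lambda\varepsilon^2$, one of them has $|\zeta-\tilde m_j|\ge\Lambda\varepsilon^2$,
and that component has norm $\lesssim\|r\|/\Lambda+\|f\|/\varepsilon^2$. For a large fixed
$\Lambda$, the other carrier component dominates in Eq.~(\ref{krein}). We obtain
$\eta\|r\|^2\lesssim\|f\|\|r\|+\eta\varepsilon^{-4}\|f\|^2$, so $\|r\|\lesssim\|f\|/\eta$.

It remains to treat case (C) with $|\zeta|\lesssim\varepsilon^2$, where we use the stability of
the NLS soliton. Let $h_1$ and $h_2$ be the phase and translation modes $(iu_s,-i\bar u_s)$ and
$(u_s',\bar u_s')$, normalized in $L^2$. By Eq.~(\ref{us}), they are orthogonal up to
$\cO(\varepsilon)$. They satisfy
\begin{align}
&\|\cM h_l\|+\|\cL h_l\|\lesssim e^{-\kappa_0/\varepsilon},\qquad
\|\cM^*h_l\|\lesssim\varepsilon^2,\nonumber\\
&\langle\tW^{-1}h_l,h_{l'}\rangle=0. \label{zero}
\end{align}
The first bound follows from Eq.~(\ref{res}) and the symmetries of $G$. The second follows from
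$\cM^*=\cM-\tW\cU+\cU\tW$. The last identity holds because
$\int\kappa^p\,\hat u_s^*\bW^{-1}\hat u_s\,d\kappa$ is real for $p=0,1,2$.

Write $r=r^\circ+\nu_1h_1+\nu_2h_2$ with $r^\circ\perp h_1,h_2$, and set
$\Delta=\|f\|+e^{-\kappa_0/2\varepsilon}\|r\|$. Pairing $f=(\zeta-\cM)r$ with $h_l$ and with
$\tW^{-1}h_l$, and using Eqs.~(\ref{zero}), we find
\begin{equation}
|\zeta||\nu_l|\lesssim\varepsilon^2\|r^\circ\|+\Delta,\qquad
|\langle\tW^{-1}r^\circ,h_l\rangle|\lesssim\Delta/\eta. \label{cons}
\end{equation}
Consequently, both $(\zeta-\cM)r^\circ$ and $\cL r=\tW^{-1}(\zeta r-f)$ have norm
$\lesssim\varepsilon^2\|r^\circ\|+\Delta$. Applying Eq.~(\ref{perp}) to $r^\circ$ gives the same
bound for $r^\circ_\perp$. Pairing the equation with $\cL r$ gives
$\eta\langle r,\cL r\rangle={\rm Im}\langle f,\cL r\rangle$, and hence
\begin{equation}
|\langle\cL r^\circ,r^\circ\rangle|\lesssim\eta^{-1}\Delta(\varepsilon^2\|r^\circ\|+\Delta).
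\label{upper}
\end{equation}

For a lower bound, write
$(r_1^\circ\pm r_5^\circ)/\sqrt2=\varepsilon^{1/2}\rho_\pm(\varepsilon x)$. By Eq.~(\ref{us}),
the carrier components contribute to $\langle\cL r^\circ,r^\circ\rangle$ the amount
\[
\frac{a\varepsilon^2}{\omega_0}\sum_\pm\Big[\langle L_\pm\rho_\pm,\rho_\pm\rangle
+\cO(\kappa_0+\varepsilon)\|\rho_\pm\|_1^2\Big].
\]
Here $L_+=1-\partial_\xi^2-6S^2$ and $L_-=1-\partial_\xi^2-2S^2$, with $S=\sech\,\xi$. The terms
involving $r^\circ_\perp$ are $\cO(\varepsilon^4\|r^\circ\|^2+\Delta^2)$. Weinstein
\cite{weinstein} proved that $\langle L_\pm\rho,\rho\rangle$ is at least a positive multiple of
$\|\rho\|_1^2$ whenever $\rho\perp S,S'$. Up to $\cO(\varepsilon\|r^\circ\|)$, the condition
$r^\circ\perp h_l$ removes the products $\langle\rho_-,S\rangle$ and $\langle\rho_+,S'\rangle$.
Up to the same error, Eq.~(\ref{cons}) bounds $\langle\rho_+,S\rangle$ and
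$\langle\rho_-,S'\rangle$ by a multiple of $\Delta/\eta$. If $\kappa_0$ was chosen small enough,
it follows that
\[
\varepsilon^2\|r^\circ\|^2\lesssim|\langle\cL r^\circ,r^\circ\rangle|
+\varepsilon^2\Delta^2/\eta^2 .
\]
Together with Eq.~(\ref{upper}), this gives $\|r^\circ\|\lesssim\Delta/\eta$. Then
Eq.~(\ref{cons}) gives $|\nu_l|\lesssim\varepsilon^2\Delta/\eta^2$. For $c<\kappa_0/4$, the
exponential term in $\Delta$ is absorbed, and Eq.~(\ref{key}) is proved.

By Eq.~(\ref{crude}), the resolvent exists and is $\cO(1/\eta)$ for $\eta\ge2C_0\varepsilon^2$.
By Eq.~(\ref{key}), it continues to all $\eta\ge e^{-c/\varepsilon}$, which is the spectral
statement in (ii). To obtain Eq.~(\ref{lin}), we use a quantitative Gearhart--Pr\"uss argument
\cite{gp}. Let $r(t)=e^{-it\cM}r(0)$, and let $\chi(t)$ rise linearly from $0$ to $1$ on
$[0,\varepsilon^{-2}]$ and equal $1$ afterwards. Then $(i\partial_t-\cM)(\chi r)=i\chi'r$. By
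Eq.~(\ref{crude}), the right side has $L^2$ norm in time $\lesssim\varepsilon\|r(0)\|$. The
Laplace transform, the Paley--Wiener theorem and Eq.~(\ref{key}) give
\[
\int_0^\infty e^{-2\eta t}\|\chi r\|^2dt\lesssim\varepsilon^6\eta^{-4}\|r(0)\|^2 .
\]
For $2\varepsilon^{-2}\le t\le e^{c/\varepsilon}$, choose $\eta=1/t$. Equation (\ref{crude})
implies
\[
\|r(t)\|^2\lesssim\varepsilon^2\int_{t-\varepsilon^{-2}}^t\|r\|^2dt'
\lesssim(\varepsilon^2t)^4\|r(0)\|^2 .
\]
Shorter times are covered by Eq.~(\ref{crude}) itself. This proves (ii). By the equivalence of the
graph norm, Eq.~(\ref{lin}) also holds in $H^1$.

Finally, we turn to the nonlinear problem. In the variables $(A,d,b,M,J)$, Eqs.~(\ref{max}) form a
quasilinear hyperbolic system, symmetrized by the Hessian of the energy density. The relation
$b=\partial_zA-M$ is preserved. Small $H^2$ data therefore have a unique solution, which depends
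continuously on the data and continues as long as its $H^2$ norm stays small \cite{kato2}. By
approximation, we may assume smooth data in the following estimates.

Write $u=u_s+p$ on an interval $[0,T]$ allowed in (iii), and put $\tau=1+\varepsilon^2T$. Then
$T\le e^{c/\varepsilon}$, so $(1+T)\|G(u_s)\|_2\lesssim\delta$. Define
$N_s=\delta+\sup_{[0,T]}\|p\|_s$ for $s=1,2$, and suppose for the moment that
$\tau^3N_2\le c_1\varepsilon$, with $c_1$ small. The function $u_s$ and its derivatives are
$\cO(\varepsilon)$ pointwise. Thus the terms of Eq.~(\ref{frame}) that are nonlinear in $p$ have
$H^1$ norm $\lesssim\varepsilon N_1N_2$. Duhamel's formula and (ii) give
\begin{equation}
N_1\lesssim\tau^2\delta+\tau^3N_1N_2/\varepsilon. \label{N1}
\end{equation}

This estimate loses one derivative, which we recover from $\rho=\partial_t^2u$. Equation
(\ref{frame}), its time derivative and (P2) show that
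\begin{align}
&\|\partial_tu\|+\|\rho\|_{-1}\lesssim N_1,\qquad \|\partial_tu\|_1+\|\rho\|\lesssim N_2,\nonumber\\
&\|p\|_2\lesssim\|\rho\|+N_1, \label{ell}
\end{align}
and that $\|\rho(0)\|\lesssim\delta$. Here we used that $n'(\bR u)$ and its $x$ derivative are
$\cO(\varepsilon^2)$ pointwise. Differentiating once more,
\[
i\partial_t\rho=\bmm\rho+\bW\bR^{\rm T}n'(\bR u)\bR\rho+g,\qquad \|g\|\lesssim\varepsilon N_2^2 .
\]
Split $\rho$ into its LH components ($j=1,2$) and its RH components ($j=3,4$). On the LH branches
$\bW$ is bounded and, by (P1), $\bR^{\rm T}$ gains one derivative. The second term on the right
thus has LH part $\lesssim\varepsilon^2\|\rho\|_{-1}\lesssim\varepsilon^2N_1$, whence
\[
\|\rho_{\rm LH}\|\lesssim\tau N_1+\tau N_2^2/\varepsilon .
\]
The RH components obey
$i\partial_t\rho_{\rm RH}=\bW_{\rm RH}\mathcal{K}\rho_{\rm RH}+g_1$, where
\[
\mathcal{K}=\bW_{\rm RH}^{-1}\bmm_{\rm RH}+\bR_{\rm RH}^{\rm T}n'(\bR u)\bR_{\rm RH}.
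\]
Again by (P1), $\|g_1\|\lesssim\varepsilon^2\|\rho_{\rm LH}\|+\varepsilon N_2^2$. The operator
$\mathcal{K}$ is symmetric for the real inner product and, by (P3), bounded and uniformly
positive. Also, $\|\partial_t\mathcal{K}\|\lesssim\varepsilon N_2$. The term
$\bW_{\rm RH}\mathcal{K}\rho_{\rm RH}$ drops out of the time derivative of
${\rm Re}\langle\mathcal{K}\rho_{\rm RH},\rho_{\rm RH}\rangle$. Hence
$\|\rho_{\rm RH}\|\lesssim\delta+\tau\sup\|\rho_{\rm LH}\|+\tau N_2^2/\varepsilon$, and
Eqs.~(\ref{ell}) give
\begin{equation}
N_2\lesssim\tau^2N_1+\tau^2N_2^2/\varepsilon. \label{N2}
\end{equation}

For small $c_1$, Eqs.~(\ref{N1}) and (\ref{N2}) imply $N_1\lesssim\tau^2\delta$ and
$N_2\lesssim\tau^4\delta$. Since $\tau^7\delta\le c^7\varepsilon$, a small $c$ makes
$\tau^3N_2\le c_1\varepsilon/2$. This improves the temporary assumption, which also holds at
$T=0$. By continuity, the solution exists and obeys these bounds on the whole interval, and (iii)
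is proved.

\begin{table}[t]
\caption{Times up to which the exact solution of Maxwell's equations is guaranteed to follow the
soliton, for small $\varepsilon$ and up to constant factors. In every case, the error in $E$ and
$H$ is $o(\varepsilon)$ pointwise.}
\label{t1}
\begin{tabular}{|l|c|c|}
\hline
Initial pulse & $\delta$ & Time\\
\hline
NLS soliton & $\varepsilon^{3/2}$ & $\varepsilon^{-2-1/14}$\\[3pt]
\hline
Relative accuracy $\varepsilon^{\ell}$ & $\varepsilon^{\ell+1/2}$ & $\varepsilon^{-2-(2\ell-1)/14}$\\[3pt]
\hline
Within $e^{-c/\varepsilon}$ of $X_s$ & $e^{-c/\varepsilon}$ & $e^{c/7\varepsilon}$\\[3pt]
\hline
\end{tabular}
\end{table}

Let us now discuss the consequences, which are summarized in Table~\ref{t1}. Over the interval in
(iii), the error is $\lesssim\varepsilon(\delta/\varepsilon)^{5/7}$. The plain NLS pulse
(\ref{lead}), with the polarization of the linear carrier mode, has
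$\delta=\cO(\varepsilon^{3/2})$. The same is true after adding any smooth correction of height
$\varepsilon^2$ and width $1/\varepsilon$, such as those due to the HNLS terms. These pulses
already outlive the NLS time scale by a power of $\varepsilon$. The $(\ell-1)$th iterate for
Eq.~(\ref{fix}) has relative accuracy $\varepsilon^\ell$, so any algebraic lifetime can be
reached. The last line of the table gives an open set of exact, finite-energy solutions of
Maxwell's equations that keep their shape, position and phase over exponentially many soliton
periods. Some algebraic growth in Eq.~(\ref{lin}) is to be expected, since a change of amplitude
shifts the soliton frequency. We do not claim that the exponents $2$ and $1/7$ are optimal.

The results have definite limits. They concern small $\varepsilon$, and do not reach single-cycle
pulses. The constants are not explicit, and are not uniform near the band edges or near zeros of
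$\gamma k_0''$. The linear statement allows arbitrary perturbations, but the exponentially long
nonlinear lifetime is proved only for exponentially small ones. Dark solitons are not covered,
because the second bound in Eq.~(\ref{V}) requires a localized pulse.

In conclusion, we showed that every bright NLS soliton of sufficiently small amplitude in a
lossless LH metamaterial obeying Eq.~(\ref{hyp}) can be corrected so as to satisfy Maxwell's
equations with exponential accuracy. We proved that the corrected pulse is stable in these
equations, in the sense of (ii) and (iii), over exponentially long times. It would be interesting
to determine the best value of $c$, to enlarge the class of nonlinear perturbations, and to treat
dark solitons, whose background can drive the resonance (\ref{fwm}) over an unlimited distance.

\begin{thebibliography}{99}

\bibitem{exp} D. R. Smith {\it et al.}, Phys. Rev. Lett. {\bf 84}, 4184 (2000).

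\bibitem{zharov} A. A. Zharov, I. V. Shadrivov, and Yu. S. Kivshar,
Phys. Rev. Lett. {\bf 91}, 037401 (2003).

\bibitem{lt} N. Lazarides and G. P. Tsironis, Phys. Rev. E {\bf 71}, 036614 (2005).

\bibitem{hnls} M. Scalora {\it et al.}, Phys. Rev. Lett. {\bf 95}, 013902 (2005);
S. C. Wen {\it et al.}, Phys. Rev. A {\bf 75}, 033815 (2007).

\bibitem{spe} N. L. Tsitsas {\it et al.}, Phys. Lett. A {\bf 374}, 1384 (2010).

\bibitem{source} N. L. Tsitsas, N. Rompotis, I. Kourakis, P. G. Kevrekidis, and
D. J. Frantzeskakis, Phys. Rev. E {\bf 79}, 037601 (2009).

\bibitem{validity} P. Kirrmann, G. Schneider, and A. Mielke,
Proc. R. Soc. Edinburgh A {\bf 122}, 85 (1992);
M. Colin and D. Lannes, SIAM J. Math. Anal. {\bf 41}, 708 (2009);
T. Dohnal, R. Schnaubelt, and D. P. Tietz, arXiv:2206.03154.

\bibitem{gs} M. D. Groves and G. Schneider, Commun. Math. Phys. {\bf 219}, 489 (2001);
{\bf 278}, 567 (2008).

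\bibitem{dps} T. Dohnal, D. E. Pelinovsky, and G. Schneider, Nonlinearity {\bf 37}, 055005 (2024).

\bibitem{su} G. Schneider and H. Uecker, Z. Angew. Math. Phys. {\bf 54}, 677 (2003).

\bibitem{cherenkov} P. K. A. Wai, H. H. Chen, and Y. C. Lee, Phys. Rev. A {\bf 41}, 426 (1990);
N. Akhmediev and M. Karlsson, Phys. Rev. A {\bf 51}, 2602 (1995).

\bibitem{py} D. E. Pelinovsky and J. Yang, Chaos {\bf 15}, 037115 (2005).

\bibitem{oguz} H. Oguz, arXiv:2610.09814.

\bibitem{ms} K. Matthies and A. Scheel, Trans. Am. Math. Soc. {\bf 355}, 747 (2003).

\bibitem{kp} T. Kapitula and K. Promislow,
{\it Spectral and Dynamical Stability of Nonlinear Waves} (Springer, New York, 2013).

\bibitem{kato} T. Kato, Math. Ann. {\bf 162}, 258 (1966).

\bibitem{weinstein} M. I. Weinstein, SIAM J. Math. Anal. {\bf 16}, 472 (1985);
Commun. Pure Appl. Math. {\bf 39}, 51 (1986).

\bibitem{gp} B. Helffer and J. Sj\"ostrand, arXiv:1001.4171. For the use of the Gearhart--Pr\"uss
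theorem with small solitary waves, see R. L. Pego and S.-M. Sun, arXiv:1009.0494.

\bibitem{kato2} T. Kato, Arch. Ration. Mech. Anal. {\bf 58}, 181 (1975).

\end{thebibliography}
\end{document}
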